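# Angular-momentum law and sharp disorder threshold for topological protection in gyromagnetic waveguides

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study mirrors of gyromagnetic rods placed at arbitrary positions. We prove that relabelling the Mie phase shifts of all rods by $q$ units of angular momentum preserves a bandgap and changes its Chern number by exactly $q$. This law yields a single-rod criterion for a topological gap. It also shows that thin resonant rods realize every nonzero Chern number, even in amorphous arrays. For these rods we find the critical radius disorder in closed form. To leading order it is independent of the position disorder. Below it, every realization has $|q|$ net one-way edge modes, and above it the gap closes almost surely. All results are derived from the continuum Maxwell equations with every multipole retained.

---

A photonic gap with a nonzero Chern number forces light to travel one way along a boundary [1,2]. How much fabrication error such a gap can bear depends on the kind of error. Goudarzi and Lee [3] simulated a waveguide between a dielectric lattice and a lattice of yttrium-iron-garnet (YIG) rods. Its edge mode survived displacements of 40% of the lattice constant, but was lost when the YIG radii fluctuated by 10–20%. They attributed the loss to donor and acceptor modes.

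A similar contrast is known for the trivial Mie gaps of dielectric rods [4]. Gaps of magnetic rods that tolerate position disorder have been found in simulations [5,6] and in experiment [7]. Closest to the present work, Xiao and Fan [8] used a dipolar effective medium and simulations to obtain a gap with one edge mode in random arrays. Larger Chern numbers have been found numerically in crystals [9]. Rigorous work has established local magnetic gaps at Dirac points of periodic YIG arrays [10], and bulk-edge correspondence when a gap is assumed [11].

Angular momentum is known to fix Chern numbers modulo the order of a crystal's rotation symmetry [12]. It fixes them outright in translation-invariant models of band inversion and hybridization [13,14]. Impurity states with vorticity can also drive topological transitions [15].

Here we prove an exact relation between angular momentum and Chern number that needs no lattice, effective medium or multipole truncation. We use it to prove the contrast observed in Ref. [3] for thin rods, with a sharp constant and for every nonzero Chern number. We also characterize the exact radius threshold for rods of finite size. The proofs are in the Supplemental Material, and no numerical results are used.

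The mirror consists of circular rods in air, with centers $\mathbf r_j$ at mutual distances of at least $d$. Rod $j$ has radius $R_j$, permittivity $\epsilon_j$ and in-plane permeability

$$\boldsymbol\mu_j=\begin{pmatrix}\mu_j&i\kappa_j\\-i\kappa_j&\mu_j\end{pmatrix}.$$

These parameters are independent of frequency and range over a compact subset of $\{R>0,\ \epsilon>0,\ \mu>|\kappa|\}$. The TM field at vacuum wavenumber $k>0$ obeys

$$LE_z=k^2E_z,\qquad L=-\epsilon^{-1}\nabla\cdot\boldsymbol\mu^{-1}\nabla .\tag{1}$$

We say that $k$ lies in a gap if $k^2$ is outside the spectrum of $L$. Let $P$ project onto the modes below $k$, and let $U=e^{i\arg\mathbf r}$. The Chern number of the gap is

$$C=\varsigma\,\mathrm{ind}\,(PUP|_{\operatorname{ran}P}).\tag{2}$$

By the index theorem for the Hall conductance [16], the universal sign $\varsigma$ can be chosen so that $C=\frac{i}{2\pi}\int\mathrm{Tr}\,P[\partial_1P,\partial_2P]\,d^2p$ for periodic systems.

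A trivial dielectric mirror has $C=0$. Joined to a mirror with Chern number $C$ in a common gap, it forms a waveguide with $|C|$ net one-way modes. Section VII verifies this correspondence for our nonperiodic, discontinuous media.

We first describe the rods by their scattering. Outside an isolated rod, the regular solution of angular momentum $m$ is $\psi_{jm}(r)e^{im\theta}$, where

$$\psi_{jm}(r)=\cos\delta_{jm}\,J_m(kr)-\sin\delta_{jm}\,Y_m(kr),\qquad 0\le\delta_{jm}<\pi .\tag{3}$$

Whenever phase shifts are used, we assume $\sup_jR_j<\rho_{\max}:=\min(d/2,\,2/k)$. We call any family $\delta=(\delta_{jm})$ a *table* if

$$\sin\delta_{jm}\le K\,J_m(k\bar R)^2\quad\text{for some }K\text{ and some }\bar R<\rho_{\max}.\tag{4}$$

The phase shifts of the rods form a table. We show that the centers and the table determine both the presence of a gap and its Chern number. We define both notions for every table, whether or not it comes from homogeneous rods.

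**Theorem 1 (angular-momentum law).** *Let $q$ be an integer and set $\delta^{(q)}_{jm}=\delta_{j,m+q}$. For any arrangement of the centers, $\delta$ has a gap at $k$ if and only if $\delta^{(q)}$ does. In that case*

$$C(\delta)=C(\delta^{(q)})+q.\tag{5}$$

The mechanism is as follows. Propagation between rods depends only on differences of angular momenta, so the relabelling amounts to multiplying each plane wave by a phase that winds $q$ times. This phase is singular at zero momentum, and the singularity supplies the term $q$.

Time reversal sends $\delta_{jm}$ to $\delta_{j,-m}$ and $C$ to $-C$. Suppose that $\delta_{jm}=\delta_{j,\nu-m}$ for all $j$ and $m$. Then Eq. (5) gives $C=-C+\nu$. *Every gap of such a medium has Chern number $\nu/2$, and for odd $\nu$ no arrangement has a gap at that frequency.*

Next, we turn the law into a test on single rods. Tile the plane by cells $Q_j$, each star-shaped about $\mathbf r_j$. Let each cell contain the disc of radius $\rho$ about $\mathbf r_j$ and lie in the disc of radius $\ell$, where $\sup_jR_j<\rho<\rho_{\max}$. Voronoi cells serve for any array without arbitrarily large holes. Define

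$$\Lambda_{jm}=k\rho\,\frac{\cos\delta_{j,m+q}\,J_m'(k\rho)-\sin\delta_{j,m+q}\,Y_m'(k\rho)}{\cos\delta_{j,m+q}\,J_m(k\rho)-\sin\delta_{j,m+q}\,Y_m(k\rho)} .$$

**Theorem 2 (single-rod criterion).** *Suppose that $\Lambda_{jm}$ is bounded in $j$ for each $m$, and that $\Lambda_{jm}\ge b>0$ for all $j$ and all $m\ne0$. Suppose also that*

$$\zeta:=\frac{(k\ell)^2}{2}\Big(\ln\frac{\ell}{\rho}+\frac1b\Big)<1,\qquad \inf_j\Big[2\pi\Lambda_{j0}-\frac{k^2(|Q_j|-\pi\rho^2)}{1-\zeta}\Big]>0 .\tag{6}$$

*Then $k$ lies in a gap with Chern number $q$.*

No limit is taken in this criterion. The positions enter only through $\rho$, $\ell$ and the cell areas.

We now apply the disorder of Ref. [3], with both types acting together. On a square lattice of constant $a$, each coordinate of each center is displaced uniformly within $\pm\eta_{\rm P}a$. The radii are $R_0(1+\xi_j)$, with $\xi_j$ uniform in $[-\eta_{\rm R},\eta_{\rm R}]$. All these variables are independent.

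Let all rods have the same rational $\mu$ and $\kappa$, with $\kappa\neq0$ and $\mu-|\kappa|>1$. This includes the YIG values $\mu=14$, $\kappa=12.4$. Put

$$\mu_e=\frac{\mu^2-\kappa^2}{\mu},\qquad c_m=1-\mu_e-\mathrm{sgn}(m)\frac{\kappa}{\mu}<0 .$$

Choose $q\ne0$, write $n=|q|$, and let $x_q>0$ solve $xJ_{n-1}(x)=nc_qJ_n(x)$. Tune the common permittivity so that a rod of radius $R_0$ has $\delta_q=\pi/2$ at a chosen wavenumber $k_0$. We take the branch with $k_0R_0\sqrt{\epsilon\mu_e}\to x_q$ as $R_0\to0$. Define

$$\Delta=\frac{k}{k_0}-1,\qquad D_q=x_q^2+n^2c_q(c_q-2),\qquad w=\frac{2\pi\mu_e}{D_q\,[(n-1)!]^2}\Big(\frac{R_0}{a}\Big)^2\Big(\frac{k_0R_0}{2}\Big)^{2n-2}.\tag{7}$$

**Theorem 3 (tolerance and breakdown).** *There is a constant $\Delta_0>0$, depending only on $\mu,\kappa,q,x_q$, with the following property. Fix $\eta_{\rm P}<1/2$ and $0<\tau<1/2$. Take $k_0a$ small enough, and then $R_0/a$ small enough. For $|\Delta|\le\Delta_0$ and $\eta_{\rm R}\le\Delta_0$:*

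*(a) If $\eta_{\rm R}+\tau w\le\Delta\le(1-\tau)w-\eta_{\rm R}$, every realization has a gap at $k$ with Chern number $q$.*

*(b) Almost surely, $k^2$ is in the spectrum for every $k$ with $\Delta\le\eta_{\rm R}-\tau w$ or $\Delta\ge(1+\tau)w-\eta_{\rm R}$.*

*(c) If $\eta_{\rm R}/w\to\infty$ as $R_0\to0$, the field scattered by any fixed finite number of the rods tends to zero in probability.*

*Part (a) also holds for all amorphous arrays whose cells have area at most $a^2$, with $d/a$, $\rho/a$ and $\ell/a$ fixed.*

For $\eta_{\rm R}\le(\frac12-\tau)w$, the frequency $\Delta=w/2$ is therefore protected in every realization. For $\eta_{\rm R}\ge(\frac12+\tau)w$, the whole window $|\Delta|\le\Delta_0$ is filled. The critical radius disorder is

$$\boxed{\ \eta_{\rm c}=\frac{\pi\mu_e}{D_q\,[(|q|-1)!]^2}\Big(\frac{R_0}{a}\Big)^2\Big(\frac{k_0R_0}{2}\Big)^{2|q|-2}\,[1+o(1)]\ }\tag{8}$$

for every $\eta_{\rm P}<1/2$. The largest rods set the upper gap edge and the smallest set the lower one, which makes the donor and acceptor picture of Ref. [3] quantitative. For $|q|=1$ the tolerance is proportional to the filling fraction. Each further edge mode costs a factor of order $(k_0R_0)^2$ in radius tolerance, while the allowed displacements stay the same.

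For rods of finite size, including those of Ref. [3], the radius threshold is determined by clean band structures alone. This follows from a monotonicity argument of a kind familiar for random operators [17].

**Theorem 4.** *Let the rods have a common material with $\epsilon\ge1$ and $\mu-|\kappa|\ge1$. Let $\eta_{\rm P}=0$ and $R_\pm=R_0(1\pm\eta_{\rm R})\in(0,a/2)$. If $k$ lies in a gap of the periodic crystal for every radius in $[R_-,R_+]$, then it lies in a gap of every realization, with the clean Chern number. Otherwise $k^2$ is almost surely in the spectrum.*

In particular, every frequency inside a clean gap has a strictly positive threshold, so the breakdown is never immediate.

Two limitations should be stated. First, Eq. (8) is asymptotic. Monopole scattering vanishes only logarithmically with $R_0$, so its proof requires permittivities far above the value $\epsilon=15$ of Ref. [3]. We make no quantitative claim for Eq. (8) at that value, and Theorems 1, 2 and 4 involve no such limit. Second, part (b) concerns the spectral gap. The modes that fill it may be localized, and we do not address the Anderson localization reported in Ref. [3].

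In conclusion, a shift of angular momentum changes the Chern number of a rod array by an exactly known integer. This reduces the existence of a topological gap to a positivity estimate. To our knowledge, it gives the first proof from Maxwell's equations that amorphous rod arrays realize every nonzero Chern number, and the first sharp closed-form disorder threshold for such gaps.

---

# Supplemental Material

Throughout, $K$ and $c$ are positive constants that may change from line to line. We write $h(f)=h(f,f)$ for a Hermitian form, and call it invertible if it maps its Hilbert space isomorphically onto the dual. A gap at $k$ means that the Maxwell form

$$h(f)=\int\overline{\nabla f}\cdot\boldsymbol\mu^{-1}\nabla f-k^2\epsilon|f|^2$$

is invertible on $H^1(\mathbb R^2)$. The form for air is denoted $h_0$.

## I. The Chern number of a quadratic form

Fix $\rho_*<d/2$ larger than all circle radii used below. Choose a smooth bounded function $u$ with $u-U\to0$ and $\nabla u\to0$ at infinity. We require $u$ to equal a constant $u_j$ of modulus one on each disc $|\mathbf r-\mathbf r_j|\le\rho_*$. A partition of unity provides such a function. It acts on functions by multiplication, and on sequences $(s_{jm})\in\ell^2$ as $u_j$.

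Call a bounded map *local* if it commutes with $u$ and $\bar u$ up to compact operators. Call a bounded Hermitian form *local* if $h(uf,g)-h(f,\bar ug)$ is a compact form. For the Maxwell form and the $H^1$ scalar product, each term of this difference contains $\nabla u$ and an undifferentiated function. These forms are therefore local by Rellich's theorem.

A *splitting* of $h$ is a local projection $E$ whose range and kernel are $h$-orthogonal, with $h$ uniformly negative on the range and uniformly positive on the kernel.

**Lemma 1.** *A local invertible form has a splitting. Whether $EuE$ is Fredholm on $\operatorname{ran}E$, and its index, do not depend on the splitting.*

*Proof.* Represent $h$ by an operator in a local scalar product. This operator is local and invertible, so its negative spectral projection is a splitting.

Let $E$ and $E'$ be splittings. For $f\in\operatorname{ran}E$,

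$$h(E'f)=h(f)-h((1-E')f)\le-c\|f\|^2 .$$

Thus $E':\operatorname{ran}E\to\operatorname{ran}E'$ is bounded below. Its adjoint for the scalar products $-h$ is $E$, which is bounded below for the same reason. So $E'$ is an isomorphism, and it intertwines $EuE$ and $E'uE'$ up to a compact operator. ∎

Set $C(h)=\varsigma\,\mathrm{ind}(EuE)$. We use the following properties.

1. $C$ is unchanged by a local invertible substitution, and is additive over direct sums.
2. $C$ is constant along norm-continuous paths of local invertible forms.
3. $C=0$ for positive forms. It also vanishes for direct sums of forms that each involve a single disc or the channels of a single rod, because $EuE$ is then unitary.
4. Complex conjugation reverses $C$. Indeed, for orthogonal $E$, the operator $E\bar uE$ is the adjoint of $EuE$ up to a compact operator.

For the Maxwell form, the scalar product of $L+1$ gives $E=P$. On $\operatorname{ran}P$ the $L^2$ and $H^1$ norms are equivalent, and $(u-U)P$ is compact into $L^2$. Hence $PuP$ is Fredholm and $C(h)$ agrees with Eq. (2).

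## II. Reduction to phase shifts

For one rod put $n=|m|$, $y=kR$, $x=y\sqrt{\epsilon\mu_e}$ and $\beta_n(x)=xJ_{n-1}(x)/J_n(x)$. Continuity of $E_z$ and of the tangential magnetic field gives

$$\frac{R\,\psi_m'(R)}{\psi_m(R)}=\frac1{\mu_e}\Big[\frac{xJ_n'(x)}{J_n(x)}+\frac{m\kappa}{\mu}\Big]=F_m(x)-n,\qquad F_m=\frac{\beta_n-nc_m}{\mu_e}.$$

Allowing the value $F_m=\infty$, we obtain

$$\tan\delta_m=\frac{yJ_{n-1}(y)-F_mJ_n(y)}{yY_{n-1}(y)-F_mY_n(y)} .\tag{S1}$$

Suppose that $n\ge1$, that $|F_m|\ge cn$, and that either $n$ is large or $y$ is small. Then $0<\beta_n(y)\le2n$, $|Y_{n-1}|\le|Y_n|$ and $|J_nY_n|\ge c/n$. Hence

$$\sin\delta_m\le Kn\,J_n(y)^2.\tag{S2}$$

Since $\mu>|\kappa|$, we have $F_m\ge n$ for large $n$. For $0<y\le2$, the function $J_n(y)$ is uniformly comparable to $(y/2)^n/n!$. The rods therefore satisfy Eq. (4) for any $\bar R\in(\sup R_j,\rho_{\max})$. The same comparison shows that a shifted table satisfies Eq. (4) after an arbitrarily small increase of $\bar R$.

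Given any table, choose radii $\rho_j$ in a compact subinterval of $(\bar R,\rho_{\max})$ such that

$$M_{jm}:=\frac{\psi_{jm}(\rho_j)}{4J_m(k\rho_j)}\quad\text{satisfies}\quad c\le|M_{jm}|\le K.\tag{S3}$$

For large $|m|$ this is automatic, by Eq. (4) and the boundedness of $J_mY_m$. The finitely many other phases of a rod range over a compact torus. At each point of the torus, some radius avoids the isolated zeros of the corresponding $\psi_m$. A finite subcover gives a uniform bound.

Let $f_{jm}$ be the Fourier coefficients of $f$ on the circle $|\mathbf r-\mathbf r_j|=\rho_j$. Put $\lambda_{jm}=\rho_j\psi_{jm}'(\rho_j)/\psi_{jm}(\rho_j)$, and let $\lambda^0_{jm}$ be its value for zero phase shift. Define on $H^1(\mathbb R^2)$

$$h_\delta(f)=h_0(f)+\sum_{j,m}A_{jm}|f_{jm}|^2,\qquad A_{jm}=2\pi(\lambda_{jm}-\lambda^0_{jm})=\frac{-4\sin\delta_{jm}}{J_m(k\rho_j)\,\psi_{jm}(\rho_j)} .\tag{S4}$$

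The last equality is the Bessel Wronskian. We say that $\delta$ has a gap if $h_\delta$ is invertible, and we set $C(\delta)=C(h_\delta)$. Section III shows that this index exists and that neither notion depends on the $\rho_j$.

On the exterior $\Omega$ of the circles, define

$$e_\delta(f)=\int_\Omega\big(|\nabla f|^2-k^2|f|^2\big)+2\pi\sum_{j,m}\lambda_{jm}|f_{jm}|^2 .\tag{S5}$$

**Lemma 2.** *The forms $h_\delta$ and $e_\delta$ are invertible together and have the same Chern number. If $\delta$ comes from rods, the same holds for the Maxwell form.*

*Proof.* Restrict $h_\delta$ or the Maxwell form to $H^1_0$ of one disc. For $h_\delta$ the restriction is uniformly positive, because $k\rho_j<2$ lies below the first zero of $J_0$.

For the Maxwell form, the restriction has a kernel only if some $\psi_{jm}(\rho_j)$ vanishes. The rod parameters and radii obeying Eq. (S3) form a compact set, and Dirichlet eigenvalues depend continuously on them. So this restriction is also uniformly invertible.

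Write $f$ as the solution of the interior Dirichlet problems with its exterior values, plus a function in $H^1_0$ of the discs. This substitution commutes with $u$. It turns either form into the direct sum of $e_\delta$ and the disc forms. Properties 1 and 3 finish the proof. ∎

## III. The angular-momentum law

We prove Theorem 1 in three steps.

**Step 1: a normal form.** Use the unitary Fourier transform. Write $\mathbf p=p(\cos\varphi,\sin\varphi)$ and $z=-ie^{i\varphi}$. Define $B:\ell^2\to H^{-1}$ by

$$(B^*f)_{jm}=\sqrt{\sin\delta_{jm}}\;f_{jm}/J_m(k\rho_j).$$

Its columns have the Fourier transforms

$$b_{jm}(\mathbf p)=\frac{\sqrt{\sin\delta_{jm}}}{2\pi}\,z^m e^{-i\mathbf p\cdot\mathbf r_j}\,\frac{J_m(p\rho_j)}{J_m(k\rho_j)} .\tag{S6}$$

With $M=\mathrm{diag}(M_{jm})$, Eq. (S4) reads $h_\delta=h_0-BM^{-1}B^*$. Completing the square shows that

$$\mathcal H=\begin{pmatrix}h_0&B\\B^*&M\end{pmatrix}$$

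becomes $h_\delta\oplus M$ under a substitution that commutes with $u$. Hence $\mathcal H$ has the same invertibility and Chern number as $h_\delta$.

Fix a smooth real function $\chi(p)$ supported in $(k/2,2k)$, with $\chi(k)=1$. Define $\tilde b_{jm}$ by replacing the last fraction in Eq. (S6) with $\chi(p)$. Let $\tilde B$ have these columns, and let $X$ have the columns

$$\hat X_{jm}=\frac{\tilde b_{jm}-b_{jm}}{p^2-k^2}.$$

We claim that $X:\ell^2\to H^1$ is bounded and local. The numerator is smooth and vanishes on the circle $p=k$. Near that circle, three derivatives of the quotient are bounded by four derivatives of the numerator. Away from it, division by $p^2-k^2$ maps polynomially weighted $H^{-1}$ into the corresponding weighted $H^1$. By the trace theorem, the circle measures $e^{im\theta}d\theta$ are bounded in weighted $H^{-1}$, uniformly in $m$. With $\langle\mathbf r\rangle=(1+r^2)^{1/2}$, Eq. (4) thus gives

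$$\|\langle\mathbf r-\mathbf r_j\rangle^3X_{jm}\|_{H^1}\le K(1+|m|)^4\frac{\sqrt{\sin\delta_{jm}}}{|J_m(k\rho_j)|}\le K(1+|m|)^4\Big(\frac{\bar R}{\inf_j\rho_j}\Big)^{|m|}.\tag{S7}$$

Because $\sum_j\langle\mathbf r-\mathbf r_j\rangle^{-4}$ is bounded, the Cauchy–Schwarz inequality gives, for any functions $g_j$,

$$\Big\|\sum_js_jg_j\Big\|_{H^1}^2\le K\sum_j|s_j|^2\,\|\langle\mathbf r-\mathbf r_j\rangle^2g_j\|_{H^1}^2 .\tag{S8}$$

The parts of $X$ with fixed $m$ are therefore bounded, with norms summable over $m$. Now take $g_j=(u-u_j)X_{jm}$. Since $\nabla u\to0$ and Eq. (S7) has a spare power of the weight, the norms on the right of Eq. (S8) tend to zero as $|\mathbf r_j|\to\infty$. Hence $uX-Xu$ is compact, and likewise for $\bar u$. This proves the claim. The same estimates apply to $\tilde B$.

The substitution $(f,s)\mapsto(f+Xs,s)$ turns $\mathcal H$ into the local form

$$\mathcal N_\delta=\begin{pmatrix}h_0&\tilde B\\\tilde B^*&\tilde M\end{pmatrix},\qquad \tilde M=M+X^*h_0X+X^*B+B^*X .$$

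The operator $\tilde M$ is bounded. Entry by entry,

$$\tilde M=(M-B^*GB)+\tilde B^*G\tilde B,\tag{S9}$$

where $G$ is the principal value of $(p^2-k^2)^{-1}$. Its kernel is $-\frac14Y_0(k|\mathbf r-\mathbf r'|)$.

Graf's addition theorem evaluates the first term, which is the Korringa–Kohn–Rostoker matrix [18]. Its block for one rod is diagonal, with entries

$$M_{jm}+\sin\delta_{jm}\frac{Y_m(k\rho_j)}{4J_m(k\rho_j)}=\frac14\cos\delta_{jm}.$$

For $j\ne l$, let $(r_{jl},\theta_{jl})$ be the polar coordinates of $\mathbf r_j-\mathbf r_l$. Then

$$(M-B^*GB)_{jm,lm'}=\tfrac14\sqrt{\sin\delta_{jm}\sin\delta_{lm'}}\;Y_{m'-m}(kr_{jl})\,e^{i(m'-m)\theta_{jl}} .$$

The second term of Eq. (S9) has the entries

$$\frac{\sqrt{\sin\delta_{jm}\sin\delta_{lm'}}}{4\pi^2}\ \mathrm{p.v.}\!\int\frac{\chi(p)^2\,z^{m'-m}\,e^{i\mathbf p\cdot(\mathbf r_j-\mathbf r_l)}}{p^2-k^2}\,d^2p .$$

The radii $\rho_j$ have dropped out. Apart from the labels of the phase shifts, $\tilde M$ depends on angular momenta only through $m'-m$.

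**Step 2: the gap.** Identify channel $m$ of $\delta$ with channel $m-q$ of $\delta^{(q)}$. The two matrices $\tilde M$ then coincide, and the two couplings $\tilde B$ differ by the factor $z^q$. Hence

$$\mathcal N_\delta=(z^q\oplus1)\,\mathcal N_{\delta^{(q)}}\,(z^q\oplus1)^*.\tag{S10}$$

The multiplier $z^q$ is unitary on $H^1$ and on $L^2$. So one table has a gap exactly when the other does.

**Step 3: the index.** Regard $\mathcal N_\delta$ and $\mathcal N_{\delta^{(q)}}$ as self-adjoint operators on $L^2\oplus\ell^2$. Let $\mathcal P$ and $\mathcal P'$ be their negative spectral projections. They are splittings, as one sees by using the scalar product $\mathcal N+K$ in Lemma 1.

Momenta outside the annulus $k/2<p<2k$ are uncoupled. Both projections equal 1 for $p\le k/2$ and 0 for $p\ge2k$. Their ranges thus contain only bounded momenta. As in Section I, the indices exist and can be computed in $L^2\oplus\ell^2$ with the unitary $U\oplus(u_j)$.

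The multiplier $z^q$ is not local, so Eq. (S10) need not preserve the index. We make it local by adding two auxiliary field components. Let $\mathbf e_0$ label the physical component and $\mathbf e_\pm$ the new ones, and put $\Pi_0=\mathbf e_-\mathbf e_-^T$. Choose a smooth real unit vector $\mathbf v(p)$, constant near $p=0,\ k/2,\ 2k$, as follows.

- On $[0,k/2]$ it turns from $\mathbf e_0$ to $\mathbf e_-$ within their plane.
- On $[k/2,2k]$ it equals $\cos\alpha\,\mathbf e_-+\sin\alpha\,\mathbf e_+$, with $\alpha$ going from 0 to $\pi/2$.
- On $[2k,3k]$ it turns from $\mathbf e_+$ to $\mathbf e_0$ within their plane, and it stays at $\mathbf e_0$ afterwards.

Set $Z_{\mathbf v}=1+(z^q-1)\mathbf v\mathbf v^T$ and $W=Z_{\mathbf e_0}Z_{\mathbf v}^*$, extended by the identity on $\ell^2$. The symbol $W-1$ is smooth and compactly supported. Hence $W$ is a local unitary.

Let $\Pi=Z_{\mathbf v}^*\Pi_0Z_{\mathbf v}$ on the annulus, and $\Pi=\Pi_0$ elsewhere. Then

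$$W(\mathcal P'\oplus\Pi_0)W^*=\mathcal P\oplus\Pi .\tag{S11}$$

For $p\le k/2$, this holds because $W$ acts within the fully occupied plane of $\mathbf e_0,\mathbf e_-$. For $p\ge2k$, it acts within the empty plane of $\mathbf e_0,\mathbf e_+$. On the annulus together with $\ell^2$, Eq. (S11) follows from Eq. (S10).

Since $U$ is unitary on $\operatorname{ran}\Pi_0$, we have $C(\Pi_0)=0$. Equation (S11) gives

$$C(\delta^{(q)})=C(\delta)+C(\Pi).$$

The Bloch formula applies to $\Pi$. To see this, take a fine lattice whose Brillouin zone contains the disc $p\le4k$. Choose a Schwartz function whose lattice translates are orthonormal and span a space containing all momenta $p\le3k$. On this space $\Pi$ is a two-band lattice projection. On the complement it equals $\Pi_0$ and has index zero, because the Wannier band just removed has index zero.

On the annulus, $\Pi$ projects onto the unit vector

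$$\mathbf t=z^{-q}\cos\alpha\,\mathbf v+(\mathbf e_--\cos\alpha\,\mathbf v),\qquad i\langle\mathbf t,\partial_\varphi\mathbf t\rangle=q\cos^2\alpha .$$

By Stokes' theorem, $C(\Pi)=q\cos^2\alpha\,\big|_{\alpha=0}^{\alpha=\pi/2}=-q$. This proves Eq. (5). ∎

## IV. The single-rod criterion

By Theorem 1 and Lemma 2, it suffices to show that $e_{\delta^{(q)}}$ is uniformly positive. Take $\rho_j=\rho$. The boundary coefficients in Eq. (S5) are then $\Lambda_{jm}$. Their boundedness gives Eq. (S3): Eq. (S4) bounds $|\psi_{jm}|$ below by a multiple of the sine of the phase shift, and $|\psi_{jm}|$ is close to $|J_m|$ when that sine is small.

Work in polar coordinates in one cell, whose boundary is $r=r(\theta)$. Let $f_0$ be the mean of $f$ on the circle $r=\rho$, and let $Q'$ be the part of the cell outside that circle. Along each ray, the Cauchy–Schwarz inequality gives

$$|f(r,\theta)-f_0|^2\le\Big(\frac1b+\ln\frac\ell\rho\Big)\Big(b\,|f(\rho,\theta)-f_0|^2+\int_\rho^{r(\theta)}|\partial_rf|^2\,r\,dr\Big).$$

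Integration over $Q'$ yields

$$k^2\int_{Q'}|f-f_0|^2\le\zeta\Big(1-\frac{\rho^2}{\ell^2}\Big)T,\qquad T=\int_{Q'}|\nabla f|^2+2\pi\sum_{m\ne0}\Lambda_m|f_m|^2 .$$

By convexity, $|f|^2\le|f_0|^2/(1-\zeta)+|f-f_0|^2/\zeta$. Therefore

$$k^2\int_{Q'}|f|^2\le\frac{k^2|Q'|}{1-\zeta}|f_0|^2+\Big(1-\frac{\rho^2}{\ell^2}\Big)T\le\vartheta\,\big(2\pi\Lambda_0|f_0|^2+T\big).$$

By Eq. (6), one constant $\vartheta<1$ serves for all cells. Summing over cells gives both $e_{\delta^{(q)}}(f)\ge(1-\vartheta)\|\nabla f\|^2$ and $e_{\delta^{(q)}}(f)\ge(\vartheta^{-1}-1)k^2\|f\|^2$. So $\delta^{(q)}$ has a gap with $C=0$, and Theorem 2 follows. ∎

## V. Tolerance and breakdown for thin rods

**Only one channel resonates.** The root $x_q$ exists because $\beta_{|q|}$ runs from $2|q|$ to $-\infty$ before the first positive zero of $J_{|q|}$. We show that $F_m(x_q)\ne0$ for $m\ne q$, adapting the classical proof of Bourget's hypothesis. We use Siegel's theorem [19]: $J_l'(x)/J_l(x)$ is transcendental for every integer $l$ and every algebraic $x\ne0$.

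Suppose that $\beta_s(x)=e$ and $\beta_{s'}(x)=e'$, with $x>0$, $1\le s<s'$, and rational $e\le0$, $e'<0$. The functions $g_l=x^{-l}J_l$ satisfy

$$g_{l-1}=2l\,g_l-x^2g_{l+1},\qquad \beta_l=g_{l-1}/g_l .$$

Hence $g_l=\pi_l(x^2)\,g_{s'}$ for $l\le s'$, with rational polynomials $\pi_l$. Here $\pi_{s'-1}=e'$, and $\pi_{l-1}(0)=2l\,\pi_l(0)$ for $l<s'$. The polynomial $\pi_{s-1}-e\pi_s$ vanishes at $x^2$ and has the nonzero constant term $(2s-e)\pi_s(0)$. So $x$ is algebraic. Since $\beta_{s'}=s'+xJ_{s'}'/J_{s'}$ is rational, this contradicts Siegel's theorem.

This excludes every $m\ne0$ with $|m|\ne|q|$. The channel $m=-q$ is excluded because $c_q\ne c_{-q}$. Finally, $F_0=0$ means $J_1(x_q)=0$, that is, $\beta_2(x_q)=0$. For $|q|\le2$ this contradicts the equation for $x_q$, and for $|q|>2$ the argument above applies.

For large $|m|$ we have $\beta_{|m|}>0$ near $x_q$, so $F_m\ge|mc_m|/\mu_e$. By continuity, $|F_m(x)|\ge c(1+|m|)$ for all $m\ne q$ in a fixed neighborhood of $x_q$.

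Equation (S2) now applies to every $m\ne0,q$, and Eq. (S1) gives $\sin\delta_0=O(1/|\ln y|)$. At fixed $k_0$ and $\rho$, it follows that

$$\sup_{m\ne0}\ \sin\delta_{m+q}/J_m(k\rho)^2\to0\qquad(R_0\to0).$$

The coefficients (S4) of the shifted table therefore satisfy

$$\sup_{m\ne0}|A^{(q)}_m|\to0\qquad(R_0\to0),\tag{S12}$$

uniformly for $|\Delta|,|\xi|\le\Delta_0$, provided $\Delta_0$ is small.

**The resonant channel.** Let $n=|q|$ and $\Phi=F_q(x)-yY_{n-1}(y)/Y_n(y)$. By Eq. (S1),

$$-\cot\delta_q=\frac{Y_n(y)}{J_n(y)}\,\frac{\Phi}{\beta_n(y)-F_q(x)} .$$

Bessel's equation gives $x\beta_n'=-x^2-\beta_n^2+2n\beta_n$. Hence $x_qF_q'(x_q)=-D_q/\mu_e<0$. The second term of $\Phi$ tends to zero with $y$, as does its derivative with respect to $\ln y$. So $\Phi=0$ can be solved for $x$ near $x_q$, and this defines the tuning of $\epsilon$.

Both $x$ and $y$ are proportional to $(1+\Delta)(1+\xi)$. As $y\to0$,

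$$\beta_n(y)\to2n,\qquad \frac{Y_n(y)}{J_n(y)}\sim-\frac{n!\,(n-1)!}{\pi}\Big(\frac2y\Big)^{2n}.$$

The mean value theorem applied to $\Phi$ now gives

$$\sigma:=-\frac{(ka)^2}{4}\cot\delta_q=\frac{(1+\theta_1)\Delta+(1+\theta_2)\xi}{w}.\tag{S13}$$

Here $\theta_{1,2}\to0$ as $(\Delta,\xi,k_0R_0)\to0$. We choose $\Delta_0$ so that $|\theta_{1,2}|\le1/3$ throughout the window when $R_0$ is small.

For the displaced lattice use the square cells, with $d=(1-2\eta_{\rm P})a$, $\rho=d/3$ and $\ell=\sqrt2\,a$. By Eq. (S4), with Bessel functions evaluated at $k\rho$,

$$A^{(q)}_0=\frac{(ka)^2}{J_0\,[\sigma J_0+(ka)^2Y_0/4]}=\frac{(ka)^2}{\sigma}\,[1+o(1)]\qquad(k_0a\to0),\tag{S14}$$

uniformly for $|\sigma|\ge\tau/2$.

**Proof of (a).** Both $\Delta$ and $\eta_{\rm R}$ are at most $w$, which tends to zero with $R_0$. Equation (S13) then gives $\tau/2\le\sigma_j\le1-\tau/2$ for every rod. Moreover,

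$$2\pi\Lambda_{j0}=\frac{(ka)^2}{\sigma_j}-\pi(k\rho)^2+o\big((ka)^2\big).$$

For $m\ne0$ we have $\lambda^0_m=|m|+O((k\rho)^2)$ uniformly. By Eq. (S12) we may therefore take $b=1/2$, and then $\zeta\to0$ with $k_0a$. Since $1/\sigma_j\ge1+\tau/2$ and $|Q_j|\le a^2$, Eq. (6) holds. Theorem 2 gives the claim. Only the bounds on the cells were used, so the amorphous case is included.

**Proof of (b).** First we find $\xi\in[-\eta_{\rm R},\eta_{\rm R}]$ with

$$\sigma\le-\tau/2\quad\text{or}\quad\sigma\ge1+\tau/2 .\tag{S15}$$

If $|\Delta|$ and $\eta_{\rm R}$ are at most $3w$, then $\sigma=(\Delta+\xi)/w+o(1)$. We take $\xi=-\eta_{\rm R}$ in the first case of (b), and $\xi=\eta_{\rm R}$ in the second. Otherwise we take $|\xi|=\eta_{\rm R}$ with $\xi\Delta\ge0$, and Eq. (S13) gives $|\sigma|\ge2$.

Consider the perfect lattice with all radii equal to $R_0(1+\xi)$, and the Bloch fibers of $h_{\delta^{(q)}}$. At zero Bloch momentum, the constant function 1 gives the value $A_0^{(q)}-(ka)^2$. This is negative by Eqs. (S14) and (S15).

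At the corner of the Brillouin zone, the Poincaré and trace inequalities give

$$a^{-2}\|f\|^2+\sum_m|f_m|^2\le K\|\nabla f\|^2,$$

with $K$ depending only on $\rho/a$. Since $ka$ and all $A^{(q)}_m$ are small, this fiber is positive.

The lowest fiber eigenvalue is continuous, so it vanishes at some intermediate momentum. Thus $\delta^{(q)}$ has no gap. By Theorem 1, neither has the crystal. The next lemma completes the proof.

**Lemma 3.** *Almost surely, the spectrum of the random mirror contains the spectra of all perfect lattices with radius in $[R_-,R_+]$.*

*Proof.* Almost surely, every finite pattern of allowed radii and displacements occurs to arbitrary accuracy. Suitable translates of the random coefficients therefore converge almost everywhere to those of any such lattice. The forms converge strongly as maps $H^1\to H^{-1}$. A bound $\|hf\|\ge c\|f\|$ passes to the limit, and a Hermitian form obeying such a bound is invertible. ∎

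**Proof of (c).** In the window, $|\sigma|\ge c|\Phi|/w$ and $|\partial_\xi\Phi|\ge c$. For any $N$, the probability that $|\sigma_j|\le N$ is thus $O(Nw/\eta_{\rm R})$. Hence $\sin\delta_{jq}\to0$ in probability.

Together with the estimates for the other channels, this shows that $\sup_m|A_{jm}|\to0$ in probability for the unshifted table. Outside the circles, the rods scatter exactly as the circle potentials in Eq. (S4). The outgoing Green operator is bounded on $L^2$ of finitely many circles. The Born series therefore converges with probability tending to one, and the scattered field tends to zero. ∎

## VI. Radius disorder for rods of finite size

The last statement of Theorem 4 is Lemma 3. For the first, note that enlarging a rod increases $\epsilon$ and decreases $\boldsymbol\mu^{-1}$. Let $h_\pm$ be the forms of the crystals with radii $R_\pm$. Every realization satisfies

$$h_+\le h\le h_- .$$

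Let $V_-$ be the negative spectral subspace of $h_-$, and $V_+$ the positive spectral subspace of $h_+$. For any form between these bounds and any $f_\pm\in V_\pm$,

$$\mathrm{Re}\,h(f_+-f_-,\,f_++f_-)=h(f_+)-h(f_-)\ge c\big(\|f_+\|_{H^1}^2+\|f_-\|_{H^1}^2\big).\tag{S16}$$

Bloch eigenvalues are continuous in the radius and the momentum. By hypothesis none equals $k^2$, so the number $N_0$ below $k^2$ is constant. In each fiber, $V_-$ has dimension $N_0$ and $V_+$ has codimension $N_0$. Equation (S16) for $h=h_-$ shows that they are uniformly transversal. Hence $H^1=V_-\oplus V_+$.

By Eq. (S16), every form between $h_+$ and $h_-$ is then invertible. The straight path from a realization to the clean crystal stays between these bounds, so it preserves $C$. ∎

## VII. Edge modes

We give a short version of the index argument for bulk-edge correspondence [20]. Let the waveguide agree with mirror 1 below a horizontal strip and with mirror 2 above it. Inside the strip, $\epsilon$ and $\boldsymbol\mu$ are arbitrary, bounded and uniformly positive.

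Let $\gamma$ be a smooth function that decreases from 1 to 0 inside a common gap of the mirrors. Put $\Gamma=\gamma(L)$, where $L$ is now the waveguide operator. Let $S$ be a smooth function with values in $[0,1]$ that depends only on the angle at large distances. Take $S=0$ in a cone around the left half-axis and $S=1$ in a cone around the right half-axis.

Up to orientation, the net number of one-way modes is

$$I=\mathrm{ind}\,\big[1+S(e^{2\pi i\Gamma}-1)\big].$$

For a waveguide with any period along the strip, this is a Toeplitz index. It equals the winding of $\det e^{2\pi i\Gamma}$ over the Brillouin zone, which is the signed number of edge branches crossing the gap.

Let $\phi$ be smooth and bounded, with $\nabla\phi\to0$, and supported where the waveguide agrees with mirror $i$. The resolvent identity and Rellich's theorem show that

$$(L+1)^{-1}\phi-\phi(L_i+1)^{-1}$$

is compact. By polynomial approximation, so is $\Gamma\phi-\phi P_i$. In the same way $[\Gamma,S]$ is compact. Since $S^2-S$ is supported in the vertical cones and a bounded set, $(\Gamma^2-\Gamma)(S^2-S)$ is compact too.

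Modulo compact operators, $\Gamma$ and $S$ therefore commute and have joint spectrum on the boundary of the unit square. On that boundary, the functions

$$1+S(e^{2\pi i\Gamma}-1)\qquad\text{and}\qquad1+\Gamma(e^{2\pi iS}-1)$$

have modulus one and opposite winding numbers. The corresponding operators have opposite indices.

Up to a compact operator, the second one equals

$$[1+P_1(U_1-1)]\,[1+P_2(U_2-1)].$$

Here $U_i$ equals $e^{2\pi iS}$ in the half-plane of mirror $i$, and 1 in the other. At infinity, $U_1$ is homotopic to $U$ and $U_2$ to $\bar U$. Hence

$$|I|=|C_1-C_2|.$$

If the waveguide had a spectral gap inside the common gap, we could choose $\Gamma$ to be a projection, which would give $I=0$. So in the setting of Theorem 2 or Theorem 3(a), the interface with a trivial mirror has spectrum throughout the common gap and carries $|q|$ net one-way modes. ∎
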